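# A short proof of the localization formulae in odd K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cibotaru proved that the Schubert varieties of the Fredholm Lagrangian Grassmannian represent the odd Chern classes and their products. He deduced localization formulae, generalizing spectral flow, for families of self-adjoint Fredholm operators. We give a short proof of these results, with integer coefficients and for all Schubert varieties, without assuming the finite-dimensional case. The generators are identified by computing one Euler class. The product formula comes from the orthogonality of eigenvectors with distinct eigenvalues.

## 1. Introduction

### 1.1 Setting

Let $H$ be a complex Hilbert space with orthonormal basis $e_1,e_2,\dots$ and inner product linear in the first variable. Put $\mathbb C^n=\operatorname{span}(e_1,\dots,e_n)$ and $W_n=(\mathbb C^n)^\perp$. Let
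$$\mathcal U=\{U\text{ unitary}: 1+U\text{ is Fredholm}\},\qquad K_U=\ker(1+U).$$
The set $\mathcal U$ is norm-open in the unitary group. It contains $U(n)$, acting as the identity on $W_n$. We write tangent vectors at $U$ as $iAU$, with $A$ bounded and self-adjoint.

The space $\mathcal U$ is the Grassmannian $\mathrm{Lag}^-$ of [C1], by Arnold's correspondence [A], whose proof we recall. Let $\mathbf J(x,y)=(y,-x)$ on $H\oplus H$. A subspace $L$ is *Lagrangian* if $\mathbf JL=L^\perp$, that is, if it is closed and the reflection in $L$ anticommutes with $\mathbf J$. Relative to the eigenspaces $\{(v,\mp iv)\}\cong H$ of $\mathbf J$, these reflections are the matrices $\left(\begin{smallmatrix}0&U^*\\U&0\end{smallmatrix}\right)$ with $U$ unitary. So the Lagrangians are the spaces
$$L_U=\{((1+U)v,\,-i(1-U)v):v\in H\}.$$
This bijection is a diffeomorphism: the graph chart $A\mapsto\operatorname{graph}(\mathbf JA)$ at $L_U$ becomes the Cayley chart $A\mapsto U(1+iA)(1-iA)^{-1}$. Moreover
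$$L_U\cap(0\oplus H)=0\oplus K_U,\qquad L_U+(0\oplus H)=\operatorname{ran}(1+U)\oplus H.$$
Hence $\mathcal U$ corresponds to $\mathrm{Lag}^-$, the set of Lagrangians forming a Fredholm pair with $0\oplus H$. For a self-adjoint Fredholm operator $T$, bounded or not, the switched graph $\{(Tv,v)\}$ is $L_U$ with $U=(T-i)(T+i)^{-1}$, and $K_U=\ker T$.

**Odd Chern classes.** Let $E_n\to S^1\times U(n)$ be the bundle whose sections are the maps $\sigma:\mathbb R\times U(n)\to\mathbb C^n$ with $\sigma(t+1,U)=U\sigma(t,U)$. Define
$$x_k(n)=\int_{S^1}c_k(E_n)\in H^{2k-1}(U(n);\mathbb Z),$$
where $\int_{S^1}(\theta\times a)=a$ for the positive generator $\theta$ of $H^1(S^1)$. Since $E_{n+1}$ restricts to $E_n\oplus\mathbb C$, the class $x_k(n+1)$ restricts to $x_k(n)$. Also $x_k(n)=0$ for $k>n$.

**Schubert varieties.** The function $d_U(j)=\dim(K_U\cap W_j)$, $j\ge0$, drops by at most one at each step and is eventually zero. So it equals $d_I(j)=\#\{k\in I:k>j\}$ for a unique finite set $I=\{k_1<\dots<k_r\}$ of positive integers. Define
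$$Z_I=\{U:d_U=d_I\},\qquad X_I=\{U:d_U\ge d_I\},$$
$$S_I=\{U:d_U(k_p-1)=r-p+1\text{ for }1\le p\le r\}.$$
Then $Z_I\subset S_I\subset X_I$. We call $Z_I$ a *cell* of *weight* $N_I=\sum_p(2k_p-1)$. For $I=\{k\}$ we write
$$X_k=\{U:K_U\cap W_{k-1}\ne0\}.$$

**Theorem** (Cibotaru [C1]; Nicolaescu [N] in finite dimensions).

1. *The pair $(\mathcal U,U(n))$ is $2n$-connected. Hence $U(\infty)\to\mathcal U$ is a weak equivalence, and a unique class $z_k\in H^{2k-1}(\mathcal U;\mathbb Z)$ restricts to $x_k(n)$ for all $n$.*
2. *$X_I$ is the closure of $Z_I$. Its open subset $S_I$ is a naturally cooriented submanifold of $\mathcal U$ of codimension $N_I$. The rest of $X_I$ consists of cells of codimension at least $N_I+2$, and $X_I$ defines a class $[X_I]\in H^{N_I}(\mathcal U;\mathbb Z)$.*
3. *$[X_k]=z_k$. More generally, $[X_I]=z_I:=z_{k_1}\smile\dots\smile z_{k_r}$.*
4. *Let $f:M\to\mathcal U$ be smooth and transverse to $X_I$, meaning transverse to $S_I$ and to the cells of $X_I\setminus S_I$. Then $f^*z_I=[f^{-1}X_I]$. If $M$ is closed and oriented, the Poincaré dual of $f^*z_I$ is the image in $H_*(M)$ of the fundamental class of $f^{-1}X_I$.*

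For $I=\{k\}$, parts 3 and 4 are Theorem A and the Localization Theorem of [C1]. For general $I$ they are the main results of [C1, §3.2].

### 1.2 Earlier proofs

Nicolaescu [N] proved the Poincaré dual form of part 3 for $U(n)$. He constructs the cycles using Morse theory and subanalytic currents, and identifies the generators by the Thom–Porteous formula. He obtains the products from Hardt's intersection theory and a computation of signed intersection numbers.

Cibotaru [C1] (see also [C2]) takes that theorem as input and transfers it to $\mathrm{Lag}^-$ by symplectic reduction. He treats the stratum $S_{\{k\}}$ separately, by a generalized reduction.

The finite-dimensional duality was later reproved at the level of differential forms in [C3], using a homotopy formula for currents and a residue computation; see also [CP]. Recently Horie [H] treated the loci $\{\dim\ker\ge p\}$ of bounded operators, which correspond to $I=\{1,\dots,p\}$, using Cibotaru's quasi-manifolds.

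### 1.3 What is new

Only the proof is new. It uses no result of the papers above, and it needs no currents, subanalytic geometry, Whitney stratifications or Thom–Porteous formula.

* One submersion (Lemma 1) gives the smoothness, codimension and coorientation of all the strata.
* The identity $[X_k]=z_k$ is checked on $U(k)$ alone, where $X_k$ is a fibre of $U(k)\to S^{2k-1}$ and $c_k$ is an Euler class (§4).
* For products, a covering argument shows that $z_I$ vanishes off $X_I$, so it is a multiple of $[X_I]$. Restriction to $U(\max I)$ shows that the multiple is $1$ (§5).

Two ideas are borrowed. The homotopy in Lemma 3 is the gradient flow of Dynnikov and Veselov [DV], rewritten so that it extends to infinite time. Its endpoint is the symplectic reduction of [C1]. The covering in Lemma 6 is a version, adapted to a flag, of Singhof's covering of a unitary group by sets omitting an eigenvalue [S]. Without a flag, Müller [M] has used products of odd Chern classes to force large kernels.

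### 1.4 Background used

We use textbook algebraic topology, including Euler classes, the Leray–Hirsch theorem and Poincaré duality. We also use general position and the Thom isomorphism in the following form (see [E] for the latter in infinite dimensions).

**(T)** *Let $S$ be a closed submanifold of finite codimension $c$ in a metrizable Banach manifold $M$. Then $(M,M\setminus S)$ is $(c-1)$-connected. If $S$ is cooriented, evaluation on small normal discs is an isomorphism $H^c(M,M\setminus S;R)\cong H^0(S;R)$ for $R=\mathbb Z,\mathbb Q$.*

Cohomology is singular, with integer coefficients unless stated otherwise.

## 2. The classes $[X_I]$

Fix $I=\{k_1<\dots<k_r\}$ and put $V_p=W_{k_p-1}$, so that $V_1\supset\dots\supset V_r$. Choosing vectors in the order $p=r,\dots,1$ shows that
$$U\in X_I\iff\text{there are orthonormal vectors }v_p\in K_U\cap V_p,\quad 1\le p\le r.\tag{1}$$
Linear independence can replace orthonormality here.

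The kernel dimension of a Fredholm operator is upper semicontinuous, and $d_U$ is eventually zero. Therefore
$$d_{U'}\le d_U\quad\text{for all }U'\text{ near }U.\tag{2}$$
So $X_I$ is closed, and $Z_I$ and $S_I$ are open in $X_I$.

Let $U\in S_I$. The vectors in (1) are then unique up to phases, and $v_p,\dots,v_r$ is a basis of $K_p:=K_U\cap V_p$. The map $1+U:V_p\to H$ is Fredholm of index $1-k_p$ and has kernel $K_p$. Its range $R_p$ is orthogonal to $K_U$, because $1+U$ is normal. Hence there is an orthogonal decomposition
$$H=R_p\oplus K_p\oplus G_p,\qquad \dim_{\mathbb C}G_p=k_p-1.$$
For a tangent vector $iAU$, define
$$\nu_U(A)=\big(\langle Av_p,v_p\rangle,\;P_{G_p}Av_p\big)_{p=1}^r\in\bigoplus_{p=1}^r(\mathbb R\oplus G_p),\tag{3}$$
where $P_G$ denotes orthogonal projection onto $G$. The target has real dimension $N_I$. Orient it in the order written, using the complex orientations of the $G_p$.

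**Lemma 1.** *$S_I$ is a submanifold of codimension $N_I$, and $\nu_U$ identifies its normal space at $U$ with $\bigoplus_p(\mathbb R\oplus G_p)$. These identifications define a coorientation.*

**Proof.** Fix $U\in S_I$ with the data above, and let $U'$ be near $U$. The map $P_{R_p}(1+U'):V_p\ominus K_p\to R_p$ is invertible. So there is a unique vector
$$u_p\in v_p+(V_p\ominus K_p)\quad\text{such that}\quad w_p:=(1+U')u_p\in K_p\oplus G_p.$$
It depends smoothly on $U'$. At $U'=U$ we have $u_p=v_p$ and $w_p=0$.

*Step 1: $U'\in X_I$ if and only if all $w_p$ vanish.* The $u_p$ are linearly independent, so "if" follows from (1). Conversely, let $U'\in X_I$. The space $K_{U'}\cap V_p$ meets $V_p\ominus K_p$ trivially and has dimension at least $\dim K_p$. It therefore projects onto $K_p$, and so it contains $u_p$.

*Step 2: all $w_p$ vanish if and only if*
$$\Phi(U'):=\big(\operatorname{Re}\langle iw_p,u_p\rangle,\;iP_{G_p}w_p\big)_{p=1}^r=0.$$
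Suppose $\Phi(U')=0$ and, by descending induction, $w_q=0$ for $q>p$. Then $w_p\in K_p$. For $q>p$ we have $u_q\in K_{U'}$, so $w_p\perp u_q$. The number $\langle w_p,u_p\rangle$ is real, and $\|w_p-u_p\|=\|U'u_p\|=\|u_p\|$ shows that it equals $\frac12\|w_p\|^2$. Since $u_p,\dots,u_r$ is close to an orthonormal basis of $K_p$,
$$\|w_p\|\le2\Big(\sum_{q\ge p}|\langle w_p,u_q\rangle|^2\Big)^{1/2}=\|w_p\|^2.$$
As $\|w_p\|<1$, we get $w_p=0$.

*Step 3: $d\Phi_U=\nu_U$, and this map is onto.* In the direction $iAU$ we have $i\dot w_p\equiv Av_p$ modulo $R_p$, so $d\Phi_U=\nu_U$. Given $(a,g)\in\mathbb R\oplus G_p$, the self-adjoint operator
$$A=a\,v_pv_p^*+g\,v_p^*+v_p\,g^*\tag{4}$$
satisfies $Av_p=av_p+g$ and $Av_q=0$ for $q>p$. Surjectivity follows by triangularity.

The implicit function theorem now gives the first two assertions. The spaces $K_p$ and $G_p$ vary continuously on $S_I$, since the Fredholm maps defining them have kernels of constant dimension. Changing the phase of $v_p$ multiplies the $G_p$-component of (3) by a unit complex number, which preserves orientation. ∎

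In particular each cell $Z_J$, being open in $S_J$, is a submanifold of codimension $N_J$.

**Lemma 2.**

(a) *$Z_I$ is path-connected and dense in $X_I$.*

(b) *The cells in $X_I\setminus Z_I$ have weight at least $N_I+1$. Those in $X_I\setminus S_I$ have weight at least $N_I+2$.*

(c) *Let $C$ be a closed union of cells of weight at least $c$. If $f:M\to\mathcal U$ is transverse to these cells, then $(M,M\setminus f^{-1}C)$ is $(c-1)$-connected.*

**Proof.** (a) On $K_U^\perp$ the operator $1+U$ is invertible, so there $U=e^{iB}$ with $B$ self-adjoint and $\|B\|<\pi$. Shrinking $B$ joins $U$ to $1-2P_{K_U}$ without changing $K_U$. Moreover $U\in Z_I$ exactly when $K_U$ has a basis $b_p\in e_{k_p}+W_{k_p}$, and such tuples $(b_p)$ form a convex set. So $Z_I$ is path-connected.

Now let $U\in X_I$, with $v_p$ as in (1). After slightly moving the eigenvalue on $K_U\ominus\operatorname{span}(v_p)$, we may assume that the $v_p$ span $K_U$. For small $\varepsilon\neq0$, the vector $v_p+\varepsilon e_{k_p}$ lies in $W_{k_p-1}\setminus W_{k_p}$. The span of these vectors is $g_\varepsilon K_U$ for some unitaries $g_\varepsilon\to1$, and then $g_\varepsilon Ug_\varepsilon^{-1}\in Z_I$.

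(b) We have $N_J=d_J(0)+2\sum_{j\ge1}d_J(j)$. Suppose $d_J\ge d_I$ and $J\neq I$. Then $N_J\ge N_I+1$. Equality forces $1\notin I$ and $J=I\cup\{1\}$, in which case $Z_J\subset S_I$.

(c) Let $C_m$ be the union of the cells of $C$ of weight at least $m$. By (2) and the formula for $N_J$, the set $C_m$ is closed, and $C_m\setminus C_{m+1}$ coincides with a single cell near each of its points. So $C_m\setminus C_{m+1}$ is a closed submanifold of codimension $m$ in $\mathcal U\setminus C_{m+1}$. By (T), the pair $(M\setminus f^{-1}C_{m+1},\,M\setminus f^{-1}C_m)$ is $(m-1)$-connected. Finally, $C_c=C$, and every compact subset of $M$ misses some $f^{-1}C_m$. ∎

**Definition of the class.** Let $f:M\to\mathcal U$ be transverse to $X_I$; the identity of $\mathcal U$ is one example. Put $N=N_I$, $Y=f^{-1}X_I$ and $Y'=f^{-1}(X_I\setminus S_I)$. By Lemma 2, $H^q(M,M\setminus Y')=0$ for $q\le N+1$. The exact sequence of a triple and (T) give
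$$H^N(M,M\setminus Y)\cong H^N(M\setminus Y',M\setminus Y)\cong H^0(f^{-1}S_I).\tag{5}$$
So a unique class $\tau_Y\in H^N(M,M\setminus Y)$ takes the value $1$ on all positively oriented normal discs of $f^{-1}S_I$. Its image in $H^N(M)$ is, by definition, $[Y]$. **This proves part 2.** Uniqueness gives $f^*\tau_{X_I}=\tau_Y$, and hence
$$f^*[X_I]=[f^{-1}X_I].\tag{6}$$

The same argument with $Z_I$ in place of $S_I$ gives an injection
$$H^N(\mathcal U,\mathcal U\setminus X_I;R)\hookrightarrow H^0(Z_I;R)=R,\qquad\tau_{X_I}\mapsto1.\tag{7}$$
Consequently, *a class in $H^N(\mathcal U;R)$ that vanishes on $\mathcal U\setminus X_I$ is a multiple of $[X_I]$.*

In [C1, §3.2] the top stratum is taken to be the open subset $Z_I\cup Z_{I\cup\{1\}}$ of $S_I$. By (7) this defines the same class. Transversality to that stratification implies transversality in our sense.

## 3. Retraction onto $U(n)$

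**Lemma 3.** *The set $\mathcal U\setminus X_{n+1}=\{U:K_U\cap W_n=0\}$ deformation retracts onto $U(n)$.*

**Proof.** Let $P$ be the projection onto $W_n$, and let $U$ lie in this set. We first check that $1+sPU$ is invertible for $0\le s\le1$. This is clear for $s<1$. The operator $1+PU$ is a finite-rank perturbation of $1+U$, so it is Fredholm of index $0$. If $v=-PUv$, then $v\in W_n$ and $\|PUv\|=\|Uv\|$. Thus $Uv=-v$, and so $v=0$.

Put $D=(1-s^2P)^{1/2}$ and
$$h_s(U)=sP+DU(1+sPU)^{-1}D.$$
This is continuous in $(s,U)$. We have $h_0(U)=U$, and each $h_s$ fixes $U(n)$ pointwise.

For $s<1$ we can write $h_s(U)=D^{-1}(sP+U)(1+sPU)^{-1}D$. This operator is invertible, and with $y=Ux$ it sends $D^{-1}(x+sPy)$ to $D^{-1}(y+sPx)$. It is unitary because
$$\|D^{-1}(x+sPy)\|^2-\|D^{-1}(y+sPx)\|^2=\|x\|^2-\|y\|^2=0.$$
Furthermore,
$$1+h_s(U)=D^{-1}(1+sP)(1+U)(1+sPU)^{-1}D$$
is Fredholm, with kernel $D^{-1}(1-sP)K_U$. This kernel meets $W_n$ trivially, since the invertible operator $D^{-1}(1-sP)$ maps $W_n$ onto itself.

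Finally, $h_1(U)$ is unitary by continuity. Since $D=1-P$ at $s=1$, it is the identity on $W_n$, so it lies in $U(n)$. ∎

The cells of $X_{n+1}$ have weight at least $2n+1$. So Lemmas 2(c) and 3 **prove part 1**. Since $x_k(k-1)=0$, Lemma 3 also shows that
$$z_k\text{ vanishes on }\mathcal U\setminus X_k.\tag{8}$$

## 4. The generators

The inclusion $U(n)\to\mathcal U$ is transverse to every $S_I$, and hence to every cell. Indeed, if $U\in U(n)\cap S_I$, then $K_U\subset\mathbb C^n$. So all $k_p\le n$, whence $R_p\supset W_n$ and $G_p\subset\mathbb C^n$. The operators (4) therefore give vectors tangent to $U(n)$. By (6),
$$[X_I]|_{U(n)}=[X_I\cap U(n)].\tag{9}$$

The intersection $X_n\cap U(n)$ is the closed submanifold
$$F=\{U\in U(n):Ue_n=-e_n\}.$$
Along $F$ we have $v_1=e_n$ and $G_1=\mathbb C^{n-1}$. So $F$ is cooriented by $\nu(A)=(\langle Ae_n,e_n\rangle,\,P_{\mathbb C^{n-1}}Ae_n)$.

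**Lemma 4.** *$x_n(n)=[F]$.*

**Proof.** The formula $\sigma(t,U)=(1-t)e_n+tUe_n$, for $0\le t\le1$, defines a continuous section of $E_n$. It vanishes exactly on $\{\frac12\}\times F$ and is smooth near this set. Its derivative there is
$$(\dot t,A)\longmapsto-\Big(2\dot t+\tfrac i2\langle Ae_n,e_n\rangle\Big)e_n-\tfrac i2P_{\mathbb C^{n-1}}Ae_n.$$
So the zero set is cut out transversally, and the complex orientation of $E_n$ induces on it the coorientation $(\dot t,\nu(A))$. The top Chern class is the Euler class, so $c_n(E_n)=\theta\times[F]$. ∎

**Proof that $[X_k]=z_k$.** By (9) and Lemma 4, the two classes agree on $U(k)$. By part 1, restriction to $U(k)$ is injective in degree $2k-1$. ∎

Lemma 4 also recovers the classical fact that
$$\text{the monomials }x_I(n)=z_I|_{U(n)},\ I\subset\{1,\dots,n\},\text{ form a }\mathbb Z\text{-basis of }H^*(U(n)).\tag{10}$$
To see this, note that $\iota(B)=B\oplus(-1)$ identifies $U(n-1)$ with $F$, and that $\iota$ is homotopic in $U(n)$ to the standard inclusion. By induction, the monomials in $x_1(n),\dots,x_{n-1}(n)$ restrict to a basis of $H^*(F)$. Now $F$ is a fibre of $U(n)\to S^{2n-1}$, $U\mapsto Ue_n$, so $x_n(n)=[F]$ is pulled back from a generator of $H^{2n-1}(S^{2n-1})$. The Leray–Hirsch theorem gives (10).

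## 5. Products

We prove $[X_I]=z_I$ by induction on $r=|I|$. Let $r\ge2$, $n=k_r$ and $I'=I\setminus\{n\}$, and assume $[X_{I'}]=z_{I'}$.

**Lemma 5.** *$[X_I]$ restricts to $x_I(n)$ on $U(n)$.*

**Proof.** The set $Y=X_I\cap U(n)$ lies in $X_n\cap U(n)=F$. Since $K_{\iota(B)}=K_B\oplus\mathbb Ce_n$,
$$Y=\iota\big(X_{I'}\cap U(n-1)\big),\qquad S_I\cap U(n)=\iota\big(S_{I'}\cap U(n-1)\big).$$

We compare coorientations using (3). In passing from $(B,I')$ to $(\iota(B),I)$, the data $v_p$ and $G_p$ for $p<r$ do not change: the vector $e_n$ merely moves from $R_p$ to $K_p$. The new data are $v_r=e_n$ and $G_r=\mathbb C^{n-1}$. So the coorientation of $S_I\cap U(n)$ is that of $S_{I'}\cap U(n-1)$ in $U(n-1)\cong F$, followed by that of $F$ in $U(n)$.

The Gysin map $\iota_!$ pulls a class back to a tubular neighbourhood of $F$ and multiplies it on the right by the Thom class of $F$. It therefore sends $\tau_{X_{I'}\cap U(n-1)}$ to a class in $H^{N_I}(U(n),U(n)\setminus Y)$ with value $1$ on the positive normal discs of $S_I\cap U(n)$. By (5) that class is $\tau_Y$. Now (9), the induction hypothesis, the projection formula and Lemma 4 give
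$$[X_I]|_{U(n)}=\iota_!\,x_{I'}(n-1)=\iota_!\,\iota^*x_{I'}(n)=x_{I'}(n)\smile[F]=x_I(n).\qquad∎$$

**Lemma 6.** *$z_I$ vanishes on every compact subset $C$ of $\mathcal U\setminus X_I$.*

**Proof.** For small $\varepsilon>0$ we have $r\varepsilon<2\pi$ and $e^{it}C\subset\mathcal U$ for $0\le t\le r\varepsilon$. Define open subsets of $C$ by
$$O_p=\{U\in C:e^{ip\varepsilon}U\notin X_{k_p}\},\qquad1\le p\le r.$$
Scalar rotation deforms the inclusion $O_p\to\mathcal U$ to a map into $\mathcal U\setminus X_{k_p}$. By (8), $z_{k_p}$ vanishes on $O_p$, so $z_{k_p}|_C$ lifts to $H^*(C,O_p)$. Hence $z_I|_C$ lifts to $H^*(C,\bigcup_pO_p)$. It suffices to show that the $O_p$ cover $C$ for some small $\varepsilon$.

If $U\in C$ lies in no $O_p$, there are unit vectors $v_p\in V_p$ with $Uv_p=-e^{-ip\varepsilon}v_p$. The eigenvalues are distinct, so *these vectors are orthonormal*.

Suppose this happens along a sequence $\varepsilon_m\to0$, with operators $U_m$ and vectors $v_p^m$. We may assume $U_m\to U\in C$, and then $(1+U)v_p^m\to0$. The operator $1+U$ is bounded below on $K_U^\perp$, and $K_U$ is finite-dimensional. So along a subsequence the $v_p^m$ converge to orthonormal vectors $v_p\in K_U\cap V_p$. By (1), $U\in X_I$, a contradiction. ∎

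**Proof of part 3.** By Lemma 6, $z_I$ evaluates to zero on every singular cycle in $\mathcal U\setminus X_I$. So it vanishes there in rational cohomology. By (7), $z_I=\lambda[X_I]$ in $H^{N_I}(\mathcal U;\mathbb Q)$ for some $\lambda\in\mathbb Q$.

Restricting to $U(n)$ and using Lemma 5 gives $x_I(n)=\lambda x_I(n)$. By (10), $\lambda=1$. By part 1 and (10), the integral cohomology of $\mathcal U$ injects into its rational cohomology. Hence $z_I=[X_I]$ over $\mathbb Z$. ∎

## 6. Localization

**Proof of part 4.** Part 3 and (6) give $f^*z_I=[Y]$, where $Y=f^{-1}X_I$.

Let $M$ be closed and oriented, of dimension $m$. Poincaré duality with supports is an isomorphism
$$H^{N_I}(M,M\setminus Y)\cong H^{BM}_{m-N_I}(Y)$$
onto Borel–Moore homology. It commutes with restriction to open sets and with enlarging $Y$, and it takes the Thom class of a submanifold to its orientation class [Iv, Chapters IX–X].

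By (5), it takes $\tau_Y$ to the unique class that restricts to the orientation class of $f^{-1}S_I$. That class is, by definition, the fundamental class of $Y$. Enlarging $Y$ to $M$ shows that its image in $H_{m-N_I}(M)$ is Poincaré dual to $[Y]=f^*z_I$. ∎

### Remarks

**Signs.** At the reflection with $K_U=\operatorname{span}(e_k:k\in I)$, the map (3) lists, for each $k\in I$ in increasing order, the real entry $A_{kk}$ and the complex entries $A_{jk}=\langle Ae_k,e_j\rangle$ with $j<k$. For $I=\{k\}$ this is the coorientation by $\operatorname{Sym}(\mathbb Ce_k)\oplus\operatorname{Hom}(\mathbb Ce_k,\mathbb C^{k-1})$ in [C1, §3.3, "Orientation conventions II"]. Using the conjugate entries $A_{kj}$ instead would multiply $[X_I]$ by $(-1)^{\sum_p(k_p-1)}$.

**Other flags and models.** The classes $z_k$ do not depend on the basis of $H$, because the unitary group of $H$ is path-connected and acts on $\mathcal U$ by conjugation. So $W_{k-1}$ may be any closed subspace of codimension $k-1$. Also, the operators (4) have finite rank, so the inclusions of the Schatten-class unitary groups in $\mathcal U$ are transverse to every $X_I$. Part 4 then gives the same formula in those groups.

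**Local intersection numbers.** Let $T$ be a smooth family of bounded self-adjoint Fredholm operators on a closed oriented manifold $M^{2k-1}$, and suppose $f=(T-i)(T+i)^{-1}$ is transverse to $X_k$. At a point where $\ker T\cap W_{k-1}=\mathbb Cv$, differentiation gives
$$Av=2i(T+i)^{-1}\dot Tv,\qquad\langle Av,v\rangle=2\langle\dot Tv,v\rangle.$$
The operator $T+i$ maps $R_1\oplus K_1$ onto $TW_{k-1}+\mathbb Cv$. So by (3), $\int_Mf^*z_k$ counts these points, each with the orientation sign of
$$\xi\longmapsto\big(\langle(\partial_\xi T)v,v\rangle,\ [(\partial_\xi T)v]\big)\in\mathbb R\oplus H/(TW_{k-1}+\mathbb Cv).$$
For $k=1$ this is the usual formula for spectral flow.
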